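\documentclass[onecolumn,prl,tightenlines,nofootinbib,amsfonts,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Atom gravimeters and gravitational redshift in the Dirac theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wolf \emph{et al.} [Nature {\bf 467}, E1 (2010)] showed, for quadratic Lagrangians, that an atom gravimeter does not test the gravitational redshift at the Compton frequency. We prove a corresponding theorem for the Dirac equation in curved spacetime, where this frequency is actually present in the motion. The field may be strong and time dependent, and the quantum state and the sequence of local interactions are arbitrary. The response to a redshift anomaly is bounded, uniformly in the mass, by the forces and the power that the apparatus can apply. In a weak field the leading term of the bound reduces to the gravimeter phase $kgT^2$, and its coefficient is optimal. A response proportional to the Compton frequency requires couplings that grow with the mass. It is attained by driving transitions between positive and negative energies.
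\end{abstract}

\maketitle

In ref.~\cite{mueller} it was proposed that an atom of mass $m$ in an interferometer acts as a clock of frequency $\omega_\text{C}=mc^2/\hbar$, whose gravitational redshift is recorded by the fringes. Wolf \emph{et al.}~\cite{wolf,wolf2} replied that for a quadratic Lagrangian the Compton phases of the two arms cancel~\cite{storey}. What remains is the phase $kgT^2$, with $k$ the transferred wavenumber, $g$ the acceleration of gravity and $T$ the pulse separation. The experiment thus tests the universality of free fall (UFF) rather than the universality of clock rates (UCR). Here we prove that the absence of a Compton enhancement survives without quadratic Lagrangians, classical paths, closed interferometers or slow atoms.

The original argument has since been extended in several directions. For uniform fields there are operator derivations~\cite{schleich} and analyses of general pulse sequences and internal transitions~\cite{loriani,roura,dipumpo,asenbaum}. Anharmonic potentials have been treated perturbatively~\cite{ufrecht} and semiclassically~\cite{overstreet}. In such potentials the cancellation fails, which gives the gravitational Aharonov--Bohm effect~\cite{hohensee,overstreet2}. Relativistic phase shifts are known in the semiclassical approximation~\cite{dimopoulos,roura}, in closed form in flat spacetime~\cite{swan}, and for Dirac particles to first order in a weak field~\cite{borde}.

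These results leave the general question open. Most of them remove the rest energy at the outset or keep a single branch of the dispersion relation, which discards the Zitterbewegung, the oscillation at $2\omega_\text{C}$ in the motion of a Dirac particle. Moreover, the quantum Fisher information of a falling particle does contain a term proportional to $m^2$~\cite{kritsotakis}, so a better state or measurement might conceivably reach the Compton scale. To our knowledge, no bound covering all states and protocols in curved spacetime has been given.

We first specify the model. We set $\hbar=c=1$ and take the duration $\tau$ of the experiment as the unit of time, so that $m=\omega_\text{C}\tau$. On $[0,1]\times\mathbb R^3$ consider the metric
\[
ds^2=-N^2dt^2+h_{ij}(dx^i-s^idt)(dx^j-s^jdt),
\]
and put $E_a^i=Ne_a^i$, where $e_a$ is an orthonormal triad of $h_{ij}$. The Dirac Hamiltonian on $L^2(\mathbb R^3;\mathbb C^4)$ has the form~\cite{obukhov}
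\begin{equation}\label{H}
\begin{gathered}
H=D+Q,\qquad D=D_0+S,\qquad D_0=\Gamma^AP_A,\\
P_0=mN_\beta,\qquad P_a=\tfrac12\{E_a^i,p_i\},\qquad Q=\tfrac12\{s^i,p_i\}.
\end{gathered}
\end{equation}
Here $A=0,\dots,3$, and $\Gamma^0=\gamma$, $\Gamma^a=\alpha^a$ are the Hermitian Dirac matrices, with $\{\Gamma^A,\Gamma^B\}=2\delta^{AB}$. The spin connection gives the Hermitian matrix function $S(\mathbf x,t)$, which does not depend on $m$. The redshift anomaly enters through
\[
N_\beta=N+\beta\chi(\mathbf x,t),
\]
with an arbitrary profile $\chi$. For $N\simeq1-U$ and $\chi=-U$, the redshift of the rest energy is multiplied by $1+\beta$, as in ref.~\cite{mueller}.

All these functions are taken smooth, with bounded derivatives. For $f=\int e^{i\mathbf k\cdot\mathbf x}\hat f(d\mathbf k)$ we write
\[
\|f\|=\sup|f|,\qquad \|f\|_W=\int\|\hat f(d\mathbf k)\|,\qquad L[f]=\int|\mathbf k|\,\|\hat f(d\mathbf k)\|.
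\]
The norm $\|\cdot\|_W$ is submultiplicative and dominates $\|\cdot\|$. Let $\epsilon$ bound, at all times, the $W$ norms of $N-1$, $N^{-1}-1$, $E-\mathbb{I}$, $E^{-1}-\mathbb{I}$, $s$ and their spacetime derivatives up to order two, and those of $S$ and its first derivatives. We do not require $\epsilon$ to be small. It is finite whenever the coefficients take their Minkowski values outside a bounded region, a mild restriction since the Dirac equation propagates causally. For a smooth model of the Earth, its size is set by $U/c^2$, $g\tau/c$ and $|\bm\nabla g|\tau^2$.

The internal levels of the atom, the detectors and any quantum memory form an auxiliary Hilbert space $\mathcal K$. The apparatus adds to $H$ a general bounded local interaction
\begin{equation}\label{V}
V=V_\text{s}(\mathbf x,t)+\sum_\Lambda\Lambda\,V_\Lambda(\mathbf x,t).
\end{equation}
The sum runs over the fifteen traceless Hermitian basis matrices of the Dirac algebra, which include the $\Gamma^A$. The coefficients are Hermitian operators on $\mathcal K$, independent of $\beta$, and are bounded and continuous together with their first derivatives. Scalar, vector and magnetic-dipole couplings are all included. At each time we characterize the apparatus by
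\begin{equation}\label{res}
F=L[V_\text{s}],\qquad
v=\sum_\Lambda\big(\|V_\Lambda\|+L[V_\Lambda]\big),\qquad
w=\sum_\Lambda\big(\|\partial_tV_\Lambda\|+\|V\|\,\|V_\Lambda\|\big).
\end{equation}
Thus $F$ is a force (coupling energy times optical wavenumber), $v$ is its counterpart for the spinor couplings, and $w$ is a power.

At $t=1$ an arbitrary measurement is made on $\mathcal K$, with outcome probabilities $\mathcal P_j$. Any imaging of the atom is counted as part of $V$. Let $\delta$ denote $\partial/\partial\beta$ at $\beta=0$. The Fisher information is $\mathcal I=\sum_j(\delta\mathcal P_j)^2/\mathcal P_j$. For a fringe of unit contrast, $\sqrt{\mathcal I}$ is the phase shift per unit $\beta$. As $\beta$ varies, we hold fixed the state that the atom would have at some time $t_0\in[0,1]$ in the absence of $V$. The choice $t_0=0$ means a fixed initial state. For an instrument insensitive to the initial motion, $t_0$ may be chosen freely.

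\medskip
\noindent\textbf{Theorem.} \emph{For every $\epsilon_0$ there are constants $C$ and $m_0$ with the following property. If $\epsilon\le\epsilon_0$ and $m\ge m_0$, then for every profile $\chi$, every state, every interaction \eqref{V} and every measurement on $\mathcal K$,}
\begin{equation}\label{main}
\sqrt{\mathcal I}\le\|\bm\nabla\chi\|\int_0^1F\,(t-t_0)^2\,dt
+C\eta\int_0^1(F+w)\,dt
+C\big(\|\bm\nabla\chi\|+\eta\big)\int_0^1v\,dt,
\end{equation}
\emph{where}
\begin{equation}\label{eta}
\eta=\epsilon\|\bm\nabla\chi\|+\|\chi\|+\|\partial_t\chi\|+\|\chi\|_{C^2}/m .
\end{equation}
\medskip

The norms of $\chi$ are suprema over spacetime. The state may have any extension, any velocity and both signs of the energy, and may be entangled with $\mathcal K$. The proof uses no relation between $N$ and the other coefficients, so the theorem also applies at $\beta\neq0$, with $\epsilon$ computed from $N_\beta$.

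A clock at the Compton frequency would give $\sqrt{\mathcal I}\sim m\|\chi\|$. In \eqref{main} the mass appears only in a correction that decreases as $1/m$. The first term describes an accelerometer: it multiplies the applied force by the anomalous free-fall displacement. The term in $w$ describes a clock, since it contains the anomalous potential $\|\chi\|$ rather than its gradient. The frequency of that clock, however, is $\int w\,dt$, which is set by the apparatus. For scalar couplings $v=w=0$, and the bound holds however fast $V_\text{s}$ is modulated.

We now prove the theorem. Below, $C$ denotes constants depending only on $\epsilon_0$. Let $u(t)$ be the propagator of $H$ from $t_0$, and write
\[
\tilde B(t)=u^\dagger Bu,\qquad \dot B=i[H,B]+\partial_tB,
\]
so that $d\tilde B/dt=u^\dagger\dot Bu$. The Dirac equation is a symmetric hyperbolic system, so $u$ preserves the Sobolev spaces. Identities involving unbounded operators are understood on those spaces, and bounded products are extended by continuity.

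Since $\delta H=m\gamma\chi$ is bounded, $u$ is differentiable in $\beta$ in norm. We have $\delta u=-iuG$, with $G=m\int_{t_0}^t\widetilde{\gamma\chi}\,dt'$. Hence, for bounded $B$,
\begin{equation}\label{crude}
\|\delta\tilde B\|\le2m\|\chi\|\,\|B\|+\|\delta B\|.
\end{equation}
Let $d(t)=\sup_{|\mathbf n|=1}\|\mathbf n\cdot\delta\tilde{\mathbf x}(t)\|$. It is finite by \eqref{crude}, because the velocity $\dot x^i=\alpha^aE_a^i+s^i$ is bounded. Duhamel's formula gives
\begin{equation}\label{duh}
\delta e^{i\mathbf k\cdot\tilde{\mathbf x}}
=i\int_0^1e^{i\theta\mathbf k\cdot\tilde{\mathbf x}}\,(\mathbf k\cdot\delta\tilde{\mathbf x})\,e^{i(1-\theta)\mathbf k\cdot\tilde{\mathbf x}}\,d\theta ,
\qquad\text{so}\qquad
\|\delta\tilde f\|\le L[f]\,d+\|\delta f\|
\end{equation}
for any function $f(\mathbf x,t)$ with scalar values or values acting on $\mathcal K$.

The key point is that the Compton frequency enters only through \eqref{crude}, where it is harmless if $B$ is of order $1/m$. For example, the Zitterbewegung has amplitude $\hbar/2mc$, and the anomaly shifts its phase by $2\beta\chi\omega_\text{C}t$. The resulting displacement, $\beta\chi ct$, contains no mass. We shall therefore derive exact equations of motion in which every rapidly oscillating term is of order $1/m$.

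We begin with the commutators. For a vector field $\xi$ put $P_\xi=\frac12\{\xi^i,p_i\}$. Then $i[P_\xi,f]=\xi^i\partial_if$ and $i[P_\xi,P_\zeta]=P_{[\xi,\zeta]}$. If $\xi=\xi^cE_c$, then $P_\xi=P_c\xi^c+\frac i2E_c^i\partial_i\xi^c$. It follows that $[P_A,P_B]$ and $i[Q,P_A]+\partial_tP_A$ have the form
\begin{equation}\label{first}
P_A\kappa^A+r .
\end{equation}
We allow $\kappa^A$ and $r$ to be matrix functions. They do not depend on $m$. The entries of $\kappa^A$ are polynomials in $N_\beta^{-1}$, $E$, $E^{-1}$, $s$, $S$ and the first derivatives of $N_\beta$, $E$, $s$, and each monomial contains a derivative or a factor $S$. The function $r$ involves at most one further derivative. Thus $\|\kappa\|+L[\kappa]+\|r\|\le C\epsilon$ at $\beta=0$. The parameter $\beta$ enters $\kappa$ only through first derivatives of $\ln N_\beta$.

Define $T_\Lambda=\frac12\{D_0,\Lambda\}=\frac12P_A\{\Gamma^A,\Lambda\}$, so that $T_{\Gamma^A}=P_A$. Both $\dot D$ and $\dot T_\Lambda$ have the form \eqref{first}. For $\dot D=i[Q,D]+\partial_tD$ this is immediate. In $\dot T_\Lambda$, the contributions of $Q$, $\partial_t$ and $S$ are clearly of this form, and the remaining one is
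\[
i[D_0,T_\Lambda]=\tfrac i2[D_0^2,\Lambda]=\tfrac i2\sum_{A<B}[P_A,P_B]\,[\Gamma^A\Gamma^B,\Lambda],
\]
because $\sum_AP_A^2$ commutes with $\Lambda$.

Next we invert $D$. At $\beta=0$,
\[
D_0^2=P_0^2+(\alpha^aP_a)^2+\gamma\alpha^a[P_0,P_a]\ge m^2(1+\epsilon)^{-2}-C\epsilon m .
\]
Since $\|S\|\le C\epsilon$, we obtain $m\|D^{-1}\|\le1+C\epsilon$ for $m\ge m_0$. Moreover,
\[
(\alpha^aP_a)^2=\sum_aP_a^2+\sum_{a<b}\alpha^a\alpha^b[P_a,P_b],
\]
and the last commutators have the form \eqref{first} without $P_0$. This gives
\[
\|P_a\psi\|\le C\big(\|\alpha^bP_b\psi\|+\|\psi\|\big)\le C\|D\psi\|.
\]
We can therefore introduce the bounded operators
\[
Z_\Lambda=D^{-1}T_\Lambda,\qquad Y_A=Z_{\Gamma^A}=D^{-1}P_A .
\]
The $Y_a$ play the role of the velocity, $Y_0$ that of the inverse Lorentz factor, and the other $Z_\Lambda$ include the spin. Using $\delta D^{-1}=-D^{-1}m\gamma\chi D^{-1}$, we find
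\begin{equation}\label{bounds}
\|Z_\Lambda\|\le C,\qquad \|Y_0\|\le1+C\epsilon,\qquad
\|\delta Z_\Lambda\|+m\|\delta D^{-1}\|\le C\|\chi\| .
\end{equation}
Their equations of motion are
\begin{equation}\label{Zdot}
\dot Z_\Lambda=D^{-1}\dot T_\Lambda-D^{-1}\dot D\,Z_\Lambda,\qquad
(D^{-1})^{\textstyle\cdot}=-D^{-1}\dot D\,D^{-1}.
\end{equation}
By \eqref{first}, both $D^{-1}\dot T_\Lambda$ and $D^{-1}\dot D$ have the form $Y_A\kappa^A+D^{-1}r$. In particular $\|\dot Z_\Lambda\|\le C$, so these variables are slow.

The Dirac matrices themselves are fast, with $\dot\Lambda=i[D,\Lambda]$. Writing $D\Lambda=\frac12\{D,\Lambda\}+\frac12[D,\Lambda]$ gives the exact identity
\begin{equation}\label{zitter}
\Lambda=Z_\Lambda-\tfrac i2D^{-1}\dot\Lambda+\tfrac12D^{-1}\{S,\Lambda\}.
\end{equation}
For a free particle and $\Lambda=\alpha^a$, this is Schr\"odinger's separation of the Zitterbewegung~\cite{schrodinger}. For any operators $J$ and $K$, the Leibniz rule turns it into
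\begin{equation}\label{avg}
\begin{gathered}
J\Lambda K=JZ_\Lambda K+\dot B+R,\qquad B=-\tfrac i2JD^{-1}\Lambda K,\\
R=\tfrac i2\big[(JD^{-1})^{\textstyle\cdot}\Lambda K+JD^{-1}\Lambda\dot K\big]+\tfrac12JD^{-1}\{S,\Lambda\}K .
\end{gathered}
\end{equation}

We expand each $\kappa^A$ in \eqref{Zdot} in Dirac matrices, and apply \eqref{avg} to every traceless term. Here $J=Y_A$, and $K$ is a scalar coefficient function, possibly multiplied by a $Z$. We treat $\dot x^i$ in the same way, with $J=1$ and $K=E_a^i$. The derivatives $\dot J$ and $\dot K$ are given by \eqref{Zdot} and by $\dot f=\partial_tf+\dot x^i\partial_if$.

Each resulting $B$ or $R$ is a sum of a fixed number of products. Their factors are $Z$'s, bounded matrix functions and at least one additional $D^{-1}$. The same is true of the terms in \eqref{Zdot} that contain $r$. The matrix functions involve at most two derivatives of $N_\beta$. By \eqref{bounds}, every such product has norm at most $C/m$, and its $\beta$ derivative has norm at most $C\|\chi\|_{C^2}/m$. By \eqref{crude}, the $\beta$ derivative of the corresponding Heisenberg operator is then at most $C\eta$. Integrating in time, we obtain
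\begin{equation}\label{eom}
\begin{aligned}
\tilde Z_\Lambda(t)&=\tilde Z_\Lambda(t_0)+\int_{t_0}^t\tilde\Pi_\Lambda\,dt'+\rho_\Lambda(t),\\
\tilde x^i(t)&=x^i+\int_{t_0}^t\big(\tilde Y_a\tilde E_a^i+\tilde s^i\big)\,dt'+\rho^i(t),
\end{aligned}
\qquad\quad\|\delta\rho\|\le C\eta .
\end{equation}
Each $\Pi_\Lambda$ is a sum of products of at most three $Z$'s and exactly one scalar component of a $\kappa$.

Equations \eqref{eom} are the operator form of geodesic motion and spin transport. They are related to the Egorov theorem for the Dirac equation~\cite{bolte}. What we need in addition is the bound on $\delta\rho$, which holds in operator norm at all energies. For the Schr\"odinger equation, perturbation estimates uniform in $\hbar$ were obtained by Golse and Paul~\cite{golse}, in a weak distance and with a square-root dependence on the perturbation.

Put $y(t)=\max_\Lambda\|\delta\tilde Z_\Lambda(t)\|$. We differentiate \eqref{eom} with respect to $\beta$, and use \eqref{duh}, \eqref{bounds} and $\|\delta\kappa\|\le C(\|\bm\nabla\chi\|+\eta)$. This gives
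\[
y(t)+d(t)\le C\Big|\int_{t_0}^t(y+d)\,dt'\Big|+C\big(\|\bm\nabla\chi\|+\eta\big),
\]
and Gronwall's inequality yields
\begin{equation}\label{gron}
y+d\le C\big(\|\bm\nabla\chi\|+\eta\big).
\end{equation}

To obtain the exact leading coefficient, we return to the equation for $Y_b$. The only term of $\dot P_b$ that contains $N_\beta$ is $-\gamma P_0E_b^i\partial_i\ln N_\beta$. The only such term of $\dot D$ is $\gamma P_0(\partial_t+s^i\partial_i)\ln N_\beta$. Therefore
\[
\Pi_{\alpha^b}=-Y_0^2\,E_b^i\partial_i\ln N_\beta-Y_0^2\,\big[(\partial_t+s^i\partial_i)\ln N_\beta\big]\,Y_b+\cdots,
\]
where the coefficient functions of the omitted terms do not depend on $\beta$. In $\delta\tilde\Pi_{\alpha^b}$, the variations of $\tilde Z$ and $\tilde{\mathbf x}$ contribute at most $C\epsilon(y+d)$, which is at most $C\eta$ by \eqref{gron}. The explicit variation of $\ln N_\beta$ contributes $-\tilde Y_0^2\,\widetilde{\partial_b\chi}+O(\eta)$. In the second equation of \eqref{eom}, the integrand has derivative $\delta\tilde Y_i+O(\eta)$. Hence, in operator norm,
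\begin{equation}\label{dx}
\delta\tilde{\mathbf x}(t)=-\int_{t_0}^t(t-t')\,\tilde Y_0^2\,\widetilde{\bm\nabla\chi}\,dt'+O(\eta),
\qquad
d(t)\le\tfrac12\|\bm\nabla\chi\|(t-t_0)^2+C\eta .
\end{equation}

It remains to bound the signal. By purification we may take the state to be a vector $\phi$. In the interaction picture, $\phi(0)$ does not depend on $\beta$, and $\phi$ evolves with the propagator $\mathcal U$ of $\tilde V$. Since $u$ does not act on $\mathcal K$, we have $\mathcal P_j=\langle\phi|M_j|\phi\rangle$ at $t=1$, where the $M_j$ are the measurement operators. The Cauchy--Schwarz inequality gives $(\delta\mathcal P_j)^2\le4\mathcal P_j\langle\delta\phi|M_j|\delta\phi\rangle$. Thus
\begin{equation}\label{signal}
\sqrt{\mathcal I}\le2\|\delta\phi(1)\|,\qquad
\delta\phi(1)=-i\int_0^1\mathcal U(1,t)\,\delta\tilde V(t)\,\mathcal U(t,0)\,\phi(0)\,dt .
\end{equation}
By \eqref{duh}, the scalar coupling contributes at most $\int F\,d(t)\,dt$ to $\|\delta\phi\|$. With \eqref{dx}, this gives the terms in $F$ of \eqref{main}.

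For the other couplings we apply \eqref{avg} with $J=1$ and $K=V_\Lambda$. The estimates used above now give
\[
\|\delta(\tilde Z_\Lambda\tilde V_\Lambda)\|\le C(y+d)\,v,\qquad
\|\delta\tilde R\|\le C\eta\,(v+w),\qquad
\|\delta\tilde B\|\le C\eta\,\|V_\Lambda\| .
\]
We integrate the term $d(\delta\tilde B)/dt$ in \eqref{signal} by parts. This leaves the commutator $[\tilde V,\delta\tilde B]$, of norm at most $C\eta w$, and two boundary terms. The latter are at most $C\eta\int(v+w)\,dt$, since
\[
\sup_t\|V_\Lambda\|\le\int_0^1\big(\|V_\Lambda\|+\|\partial_tV_\Lambda\|\big)\,dt .
\]
Adding the contributions and using \eqref{gron} proves \eqref{main}.\hfill$\square$

\medskip
Can the bound be improved? The coefficient of its first term cannot. Take flat spacetime, a two-level space $\mathcal K$ with Pauli matrices $\sigma_i$, and
\[
\chi=b\sin(z/b),\qquad V=f(t)\,\sigma_z\sin z .
\]
Then $F=|f|$, $v=w=0$, $\|\bm\nabla\chi\|=1$, and $\eta\to b$ as $m\to\infty$. In this limit $u(t)-e^{-im\gamma(t-t_0)}$ tends strongly to zero, as one sees at each momentum. Bounded functions of $\tilde{\mathbf x}$ therefore tend strongly to the same functions of $\mathbf x$, and $Y_0^2=m^2/(m^2+p^2)$ tends strongly to $1$. By \eqref{duh} and \eqref{dx}, $\delta\tilde V$ tends strongly to
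\[
-\tfrac12f(t)\,(t-t_0)^2\,\sigma_z\cos z\,\cos(z/b),
\]
up to an operator of norm $O(b)|f|$. Prepare $\sigma_x=1$ and measure $\sigma_y$. After taking $m\to\infty$, concentrate the wave packet at $z=0$, and finally let $b\to0$. The formula for $\delta\phi$ in \eqref{signal} gives
\[
\sqrt{\mathcal I}\to\Big|\int_0^1f\,(t-t_0)^2\,dt\Big| .
\]
For $f\ge0$ this equals the limit of the whole right-hand side of \eqref{main}. The bound is thus asymptotically attained for every force profile.

The usual gravimeter also attains the first term. A short Raman pulse is an internal rotation conjugated by $e^{ikz\sigma_z/2}$. The outermost factors of the three-pulse sequence are absorbed in the initial state or commute with the detection. The sequence then consists of internal rotations and three kicks, with $\int F\,dt=k/2$, $k$ and $k/2$. Placing $t_0$ at the central pulse and setting $\|\bm\nabla\chi\|=g$, the first term of \eqref{main} becomes exactly $kgT^2$.

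This term dominates for scalar couplings in a weak field, when the anomaly is static and has a range much shorter than $c\tau$. For $\chi=-U$ extended over the whole Earth, the term $\|\chi\|$ in $\eta$ adds a displacement of order $\beta U\tau/c$. This is comparable to $\beta g\tau^2$ for laboratory durations, and is equally independent of the mass.

The term in $w$ cannot be dropped either. Take flat spacetime, a constant $\chi=\chi_0>0$, and
\[
V=\cos[(2m+1)t]\,\alpha^3\sigma_z .
\]
Prepare a fixed wave packet with $\gamma=1$ and $\sigma_x=1$ at $t_0=0$, and put $\nu=2m\beta\chi_0$. Work in the interaction picture of the free Dirac Hamiltonian, and let $m\to\infty$ at fixed $\nu$. At each momentum, the Riemann--Lebesgue lemma shows that every term of the Dyson series converges to the corresponding term for the Hamiltonian
\[
\tfrac12\nu\gamma+\tfrac12e^{-i\gamma t}\alpha^3\sigma_z .
\]
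The series is dominated uniformly in the momentum and in bounded complex $\nu$, so its $\nu$ derivative converges as well. The limit is a Rabi problem in which $\gamma$ and $\sigma_x$ flip together, with probability
\[
\mathcal P=\frac{\sin^2(\Omega/2)}{\Omega^2},\qquad \Omega^2=1+(\nu-1)^2 .
\]
At $\nu=0$ we have $0<\mathcal P<1$ and $d\mathcal P/d\nu\ne0$. Measuring $\sigma_x$ therefore gives $\sqrt{\mathcal I}\ge c_1m\chi_0$ for large $m$, with a numerical constant $c_1>0$. Here $F=0$, $v\le1$ and $\int w\,dt\le2m+2$, so \eqref{main} is attained up to a constant factor. This is a true clock at the Compton frequency, and it requires a drive at $2\omega_\text{C}$. It is a one-particle version of the matter--antimatter interferometer mentioned in ref.~\cite{wolf2}.

The theorem concerns the one-particle Dirac equation on a prescribed metric, with the anomaly in the mass term, and we have not evaluated $C$ numerically. It does not cover radiative corrections or departures from linear quantum mechanics. If the anomaly also changes the internal energies, so that $V$ depends on $\beta$, then \eqref{signal} adds $2\int\|\delta V\|\,dt$ to \eqref{main}. That term is the ordinary UCR signal, at the frequency of the atomic transition.

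In summary, at fixed force and power, the response of a Dirac particle to a redshift anomaly stays bounded as its Compton frequency increases. This holds for all states and in strong fields. It includes the Aharonov--Bohm configurations, where the Compton phases of the two arms do not cancel. A response proportional to $\omega_\text{C}$ requires couplings that grow at least in proportion to the mass, as when the atom is held against its weight or driven across the mass gap.

\begin{thebibliography}{99}

\bibitem{mueller} H. M\"uller, A. Peters and S. Chu, Nature {\bf 463}, 926 (2010).

\bibitem{wolf} P. Wolf, L. Blanchet, Ch. J. Bord\'e, S. Reynaud, C. Salomon and C. Cohen-Tannoudji, Nature {\bf 467}, E1 (2010).

\bibitem{wolf2} P. Wolf, L. Blanchet, Ch. J. Bord\'e, S. Reynaud, C. Salomon and C. Cohen-Tannoudji, Class. Quantum Grav. {\bf 28}, 145017 (2011); arXiv:1012.1194.

\bibitem{storey} P. Storey and C. Cohen-Tannoudji, J. Phys. II France {\bf 4}, 1999 (1994).

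\bibitem{schleich} W. P. Schleich, D. M. Greenberger and E. M. Rasel, Phys. Rev. Lett. {\bf 110}, 010401 (2013).

\bibitem{loriani} S. Loriani \emph{et al.}, Sci. Adv. {\bf 5}, eaax8966 (2019).

\bibitem{roura} A. Roura, Phys. Rev. X {\bf 10}, 021014 (2020); arXiv:1810.06744.

\bibitem{dipumpo} F. Di Pumpo \emph{et al.}, PRX Quantum {\bf 2}, 040333 (2021); arXiv:2104.14391.

\bibitem{asenbaum} P. Asenbaum, C. Overstreet and M. A. Kasevich, \emph{Matter waves and clocks do not observe uniform gravitational fields}, arXiv:2404.03057.

\bibitem{ufrecht} C. Ufrecht and E. Giese, Phys. Rev. A {\bf 101}, 053615 (2020); arXiv:2003.02042.

\bibitem{overstreet} C. Overstreet, P. Asenbaum and M. A. Kasevich, Am. J. Phys. {\bf 89}, 324 (2021); arXiv:2008.05609.

\bibitem{hohensee} M. A. Hohensee, B. Estey, P. Hamilton, A. Zeilinger and H. M\"uller, Phys. Rev. Lett. {\bf 108}, 230404 (2012).

\bibitem{overstreet2} C. Overstreet, P. Asenbaum, J. Curti, M. Kim and M. A. Kasevich, Science {\bf 375}, 226 (2022).

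\bibitem{dimopoulos} S. Dimopoulos, P. W. Graham, J. M. Hogan and M. A. Kasevich, Phys. Rev. D {\bf 78}, 042003 (2008).

\bibitem{swan} H. Swan and J. M. Hogan, \emph{Relativistically exact phase shifts for atom interferometers in flat spacetime}, arXiv:2607.10042.

\bibitem{borde} Ch. J. Bord\'e, J.-C. Houard and A. Karasiewicz, Lect. Notes Phys. {\bf 562}, 403 (2001).

\bibitem{kritsotakis} M. Kritsotakis, S. S. Szigeti, J. A. Dunningham and S. A. Haine, Phys. Rev. A {\bf 98}, 023629 (2018); arXiv:1710.06340.

\bibitem{obukhov} Yu. N. Obukhov, A. J. Silenko and O. V. Teryaev, Phys. Rev. D {\bf 88}, 084014 (2013).

\bibitem{schrodinger} E. Schr\"odinger, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. {\bf 24}, 418 (1930).

\bibitem{bolte} J. Bolte and R. Glaser, J. Phys. A {\bf 37}, 6359 (2004).

\bibitem{golse} F. Golse and T. Paul, \emph{Time dependent quantum perturbations uniform in the semiclassical regime}, arXiv:2102.05177.

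\end{thebibliography}

\end{document}
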